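# A short proof of Eremenko's density version of Fabry's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eremenko showed that the maximum density in Fabry's theorem on sign changes can be replaced by a density of Beurling–Malliavin type. We give a short, self-contained proof of his theorem in full generality. It rests on an explicit bound for finite families of intervals, which follows from Cauchy's formula, Jensen's formula and the mean value inequality. No compactness theorem for subharmonic functions, Riesz measure, Phragmén–Lindelöf principle or covering lemma is needed.

## 1. Introduction

### The theorem

Let
$$f(z)=\sum_{j\ge0}a_jz^j,\qquad \limsup_{j\to\infty}|a_j|^{1/j}=1 .$$
Fix positive integers $m_k\to\infty$ and real numbers $\beta_k$ such that
$$|\operatorname{Re}(e^{-i\beta_k}a_{m_k})|^{1/m_k}\to1. \tag{1}$$
A real sequence $(c_j)$ *changes sign at $j$* if $c_lc_j<0$ for some $l<j$ and all terms between $c_l$ and $c_j$ vanish. Let $\Lambda_k$ be the set of places where $(\operatorname{Re}(e^{-i\beta_k}a_j))_{j\ge0}$ changes sign, and put
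$$n_{k,\pm}(r)=\frac1{m_k}\#\{j\in\Lambda_k:\ 0\le\pm(j-m_k)\le rm_k\},\qquad 0\le r\le1 .$$
A *limit function* is a pointwise limit $n$ of a subsequence of $(n_{k,+})$ or of $(n_{k,-})$. It is nondecreasing and 1-Lipschitz, and $n(0)=0$. Its *lower $\Delta$-regularization* on $[0,\delta]$ is
$$\underline n^\Delta_\delta=\sup\{\phi\in C^1[0,\delta]:\ \phi\le n,\ \Delta\le\phi'\le1\}.$$

Write $\mathbb D$ for the open unit disc and $I_\Delta=\{e^{i\theta}:|\theta|\le\pi\Delta\}$. We say that $f$ has *no singularity on $I_\Delta$* if it extends holomorphically to an open set containing $\mathbb D\cup I_\Delta$.

**Theorem 1** (Eremenko [7, Theorem 1]). *Let $0\le\Delta<1$. If some limit function $n$ satisfies*
$$\int_0^\delta\frac{n(r)-\underline n^\Delta_\delta(r)}{r^2}\,dr=\infty\qquad\text{for all }\delta\in(0,1), \tag{2}$$
*then $f$ has a singularity on $I_\Delta$.*

### Previous work

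Fabry [8] obtained this conclusion when the sign changes near the $m_k$ have maximum density at most $\Delta$, in the sense of Pólya; see [5]. Arakelyan and Martirosyan [2] replaced this by a smaller, one-sided density. Theorem 1 contains both results. Arakelian, Luh and Müller [1] gave a gap criterion that is not comparable with it.

Short proofs are known for two consequences of Fabry's work: the gap theorem (Turán; see [10]) and the quotient theorem (Buhovsky [6]). They do not give Theorem 1.

The only earlier proof of Theorem 1 that I know is the one in [7]. It interpolates the coefficients, passes to a limiting subharmonic function, and estimates the Riesz measure of that function. It uses six lemmas in addition to the interpolation theorem.

### What is new

We derive Theorem 1 from a quantitative statement about finitely many intervals. Given $n$ and $\Delta$, call an interval $(p,q)$ with $0<p<q\le 1$ *sparse* if
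$$n(q)-n(p)\le\Delta(q-p).$$
Its *weight* is $(1-p/q)^2$. A *sparse family* is a finite set of pairwise disjoint sparse intervals, and its weight is the sum of their weights.

**Theorem 2.** *Suppose that $f$ has no singularity on $I_D$, where $0<D<1$. There is $\delta_0\in(0,1)$, depending only on $f$ and $D$, with the following property. For every limit function $n$ and every $\Delta\in[0,D)$, every sparse family in $(0,\delta_0]$ has weight at most*
$$\frac{106\,(1-D)}{(D-\Delta)^2}.$$

Two observations make the proof short.

1. The Lemma of §2 bounds a truncated logarithmic integral explicitly in terms of the value at the origin. For a finite family it applies directly to the interpolating functions, so no limiting subharmonic function has to be constructed.
2. The zeros we count lie in distinct unit intervals, so trimming the ends of a sparse interval loses few of them. The intervals are never enlarged, and so they stay disjoint.

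Several ingredients are borrowed, and all are proved here. Interpolation of the coefficients is classical (see the survey [3]), and we use the contour and the rescaling of [7]. Integrating Jensen's formula along an interval and summing squared relative lengths are ideas from Beurling–Malliavin theory [4, 9], also used in [7]. Section 4 uses F. Riesz's rising sun argument.

## 2. A mean value inequality

We shall need the following lemma only for positive multiples of $\log|G|$ with $G$ holomorphic. It is the mean value inequality, transplanted by the classical map onto a disc with two radial slits.

**Lemma.** *Let $u$ be subharmonic near $\overline{\mathbb D}$, with $u(0)>-\infty$. Suppose that $u\le A$ in $\mathbb D$, where $A\ge0$, and that $u\le0$ on $(-1,1)$. Then for $0<r<1$,*
$$\int_r^1|u(t)|\Big(\frac1{t^2}-1\Big)dt\le2\pi\Big(A+\frac{|u(0)|}{r}\Big).$$

*Proof.* The function $J(z)=\frac12(z+1/z)$ maps $\mathbb D$ conformally onto $\widehat{\mathbb C}\setminus[-1,1]$. Put $\lambda=J(r)$, so that $1<\lambda<1/r$. Then $\psi(z)=J^{-1}(\lambda J(z))$ is a holomorphic map of $\mathbb D$ into itself, and $\psi(0)=0$. If $\lambda|\cos\theta|>1$, its radial limit at $e^{i\theta}$ is the real number $t(\theta)=J^{-1}(\lambda\cos\theta)$. The other $\theta\in[-\pi,\pi]$ form a set of measure $4\arcsin(1/\lambda)\le2\pi/\lambda$.

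Apply the mean value inequality to $u\circ\psi\le A$ on the circle $|z|=s$, and let $s\to1$. By Fatou's lemma,
$$2\pi u(0)\le\frac{2\pi A}\lambda+\int_{\lambda|\cos\theta|>1}u(t(\theta))\,d\theta .$$
The integrand is nonpositive. On the arc where $\lambda\cos\theta>1$, the point $t(\theta)$ runs twice through $(r,1)$, and
$$\tfrac12(t^{-2}-1)\,|dt|=\lambda|\sin\theta|\,|d\theta|\le\lambda\,|d\theta| .$$
So the integral is at most $-\lambda^{-1}\int_r^1|u(t)|(t^{-2}-1)\,dt$. Multiply by $\lambda$ and use $\lambda<1/r$. ∎

## 3. Proof of Theorem 2

Put $b=1-D$ and $\kappa=D-\Delta$. Passing to a subsequence, we assume that $n_{k,\pm}\to n$ and that the numbers in (1) are nonzero. The sign $\pm$ is fixed from now on.

### Step 1. Interpolation

Choose $\rho>0$ such that $f$ is holomorphic near the closed sector $\{te^{i\theta}:0\le t\le e^\rho,\ |\theta|\le\pi D\}$. For $\eta>0$, let $\gamma$ be the polygonal path with successive vertices
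$$\rho-i\pi,\quad \rho-i\pi b,\quad -\eta-i\pi b,\quad -\eta+i\pi b,\quad \rho+i\pi b,\quad \rho+i\pi .$$
Define the entire function
$$F(w)=\frac1{2\pi i}\int_\gamma f(-e^\zeta)e^{-w\zeta}\,d\zeta .$$
By Cauchy's theorem, $F$ does not depend on $\eta$. The point $-e^\zeta$ runs once around the boundary of the union of the sector and the disc $|z|\le e^{-\eta}$. So Cauchy's formula gives $F(j)=(-1)^ja_j$ for all integers $j\ge0$.

Let $w=x+iy$ lie in the angle $\pi|y|\le\rho x$. On the first and last sides of $\gamma$ we have $|e^{-w\zeta}|\le e^{-\rho x+\pi|y|}\le1$. On the other three sides we have $|e^{-w\zeta}|\le e^{\eta x+\pi b|y|}$. Hence, for every $\eta>0$,
$$|F(x+iy)|\le C_\eta e^{\eta x+\pi b|y|}\qquad(\pi|y|\le\rho x). \tag{3}$$
This angle contains the disc $|w-1|\le\sigma$, where $\sigma=\rho/(\pi+\rho)<1$. We take $\delta_0=\sigma/2$.

### Step 2. Real zeros and rescaling

For each $k$ write $m=m_k$ and $c_j=\operatorname{Re}(e^{-i\beta_k}a_j)$. Let $\varepsilon_j\in\{1,-1\}$ be the sign of $c_j$. Here a zero term receives the sign of the last nonzero term before it, and initial zeros receive the sign of the first nonzero term. Then $\varepsilon_j=\varepsilon_{j-1}$ unless $j\in\Lambda_k$.

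Take a real polynomial with value $(-1)^j\varepsilon_j$ at each $j=0,\dots,2m$. Let $P$ be a positive multiple of it so small that $|P|\le1$ on the disc $|w-m|\le m$. The entire function
$$G_k(w)=\tfrac12\Big(e^{-i\beta_k}F(w)+e^{i\beta_k}\overline{F(\bar w)}\Big)+P(w)$$
is real on the real axis, and
$$G_k(j)=(-1)^j\varepsilon_j\big(|c_j|+|P(j)|\big)\ne0\qquad(0\le j\le2m).$$
By the intermediate value theorem,
$$G_k\text{ has a zero in }(j-1,j)\text{ whenever }1\le j\le2m\text{ and }j\notin\Lambda_k. \tag{4}$$

Let $M_k$ be the maximum of $|G_k(w)|e^{-\pi b|\operatorname{Im}w|}$ on the disc $|w-m|\le\sigma m$, and put
$$u_k(z)=\frac1m\log\frac{|G_k(m\pm mz)|}{M_k}.$$
By (3), we have $|c_m|\le|G_k(m)|\le M_k\le1+C_\eta e^{2\eta m}$ for every $\eta>0$. Together with (1), this gives
$$u_k(z)\le\pi b|\operatorname{Im}z|\quad(|z|\le\sigma),\qquad\qquad u_k(0)\to0. \tag{5}$$

### Step 3. One sparse interval

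Fix a sparse interval $(p,q)\subset(0,\delta_0]$. Put $\ell=q-p$ and $R=\kappa\ell/4$. Let $Z_k$ be the set of zeros of $z\mapsto G_k(m\pm mz)$ in the trimmed interval $[p+R,q-R]$.

The corresponding segment of the $w$-axis contains at least $m(\ell-2R)-2$ intervals $[j-1,j]$. By sparseness, at most $m\Delta\ell+o(m)$ of them have $j\in\Lambda_k$. So (4) gives
$$\frac{\#Z_k}m\ge(1-\Delta)\ell-2R-o(1)\qquad(k\to\infty).$$

For $x\in(p,q)$, the disc $|z-x|\le R$ lies in $|z|\le\sigma$. Apart from finitely many $x$, Jensen's formula and (5) give
$$u_k(x)+\frac1m\sum_{\xi\in Z_k}\log^+\frac R{|x-\xi|}\le\frac1{2\pi}\int_0^{2\pi}\pi bR|\sin\theta|\,d\theta=2bR .$$
Integrate over $(p,q)$. Each term of the sum has integral $\int_{-R}^R\log(R/|t|)\,dt=2R$. Since $u_k\le0$ on $(p,q)$ and $1-\Delta-b=\kappa$, we obtain
$$\int_p^q|u_k(x)|\,dx\ \ge\ 2R\Big(\frac{\#Z_k}m-b\ell\Big)\ \ge\ 2R(\kappa\ell-2R)-o(1)\ =\ \frac{\kappa^2\ell^2}4-o(1). \tag{6}$$

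### Step 4. Summation

Let $\{(p_\nu,q_\nu)\}$ be a nonempty sparse family in $(0,\delta_0]$, and put $r=\min p_\nu>0$. Since $q_\nu\le\sigma/2$, we have $t^{-2}-\sigma^{-2}\ge\frac34q_\nu^{-2}$ on $(p_\nu,q_\nu)$. By (5), the Lemma applies to $u_k(\sigma z)/\sigma$, with $A=\pi b$ and with $r/\sigma$ in place of $r$. It gives
$$\frac34\sum_\nu\frac1{q_\nu^2}\int_{p_\nu}^{q_\nu}|u_k(t)|\,dt\ \le\ \int_r^\sigma|u_k(t)|\Big(\frac1{t^2}-\frac1{\sigma^2}\Big)dt\ \le\ 2\pi^2b+\frac{2\pi|u_k(0)|}r .$$
The family is finite and does not depend on $k$. Letting $k\to\infty$ and using (5) and (6), we get
$$\frac{3\kappa^2}{16}\sum_\nu\Big(1-\frac{p_\nu}{q_\nu}\Big)^2\le2\pi^2b .$$
Since $32\pi^2/3<106$, Theorem 2 is proved. ∎

## 4. Proof of Theorem 1

Suppose that $f$ has no singularity on $I_\Delta$. Then it has none on $I_D$ for some $D\in(\Delta,1)$. Let $n$ be any limit function. We show that (2) fails.

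By Theorem 2, the supremum $S$ of the weights of sparse families in $(0,\delta_0]$ is finite. Choose such a family, possibly empty, of weight greater than $S-\frac14$. Choose $\delta\in(0,\delta_0]$ to the left of all its intervals. Any sparse family in $(0,\delta]$ can be adjoined to the chosen one, so
$$\text{every sparse family in }(0,\delta]\text{ has weight less than }\tfrac14. \tag{7}$$

Put $h(r)=n(r)-\Delta r$. The regularization is given by
$$\underline n^\Delta_\delta(r)=\Delta r+\min_{[r,\delta]}h .$$
Indeed, every admissible $\phi$ satisfies $\phi(r)-\Delta r\le\phi(s)-\Delta s\le h(s)$ for $s\ge r$. Conversely, the right side is a minorant of $n$ with difference quotients in $[\Delta,1]$. Extend it to the left with slope $\Delta$. Its averages over $[r-\epsilon,r]$ are then admissible and converge to it as $\epsilon\to0$.

The numerator in (2) is therefore the continuous function
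$$g(r)=h(r)-\min_{[r,\delta]}h\ \ge\ 0 ,$$
and $g(\delta)=0$. Let $(p,q)$ be a component of the open set $\{r\in(0,\delta):g(r)>0\}$. Then $g(q)=0$.

For $r\in(p,q)$, a point where $h$ attains its minimum over $[r,\delta]$ is a zero of $g$, so it lies in $[q,\delta]$. This minimum thus equals $\min_{[q,\delta]}h=h(q)$, and
$$0<g(r)=\Delta(q-r)-\big(n(q)-n(r)\big)\le q-r .$$
In particular $(r,q)$ is sparse, and (7) forces $r>q/2$. Letting $r\to p$, we see that $p\ge q/2$ and that $(p,q)$ is itself sparse. Also
$$\int_p^q\frac{g(r)}{r^2}\,dr\le\frac4{q^2}\int_p^q(q-r)\,dr=2\Big(1-\frac pq\Big)^2 .$$

Any finitely many components form a sparse family. Summing over the components and using (7), we conclude that
$$\int_0^\delta\frac{n(r)-\underline n^\Delta_\delta(r)}{r^2}\,dr\le\frac12 .$$
So (2) fails, and Theorem 1 is proved. ∎

## 5. Remarks

**Comparison with the original proof.** The table shows what takes the place of each part of [7] after the interpolation step.

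| In [7] | Here |
|---|---|
| Counting zeros with multiplicities by a parity argument (Lemma 1) | A small perturbation and the intermediate value theorem |
| Compactness of subharmonic functions and weak convergence of Riesz measures | Letting $k\to\infty$ in a numerical inequality |
| Monotonicity of the regularized integrals under an order relation (Lemmas 2 and 3) | Not needed, since only $n$ is regularized |
| Convergence of the logarithmic integral, by harmonic majorants, reflection, a second compactness argument and Phragmén–Lindelöf (Lemma 4) | One mean value inequality (§2) |
| A covering lemma for enlarged intervals (Lemma 5) | Not needed, since the intervals stay disjoint |
| An estimate of the Riesz measure, in two cases (Lemma 6) | Inequality (6) and §4, with no cases |

**Theorem 2 gives more than Theorem 1.** Its bound and its $\delta_0$ are uniform in $n$, so different limit functions may be used at different scales.

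For example, let $m_k=k!$ and $\beta_k=0$, and let $\nu(k)$ take every positive integer value infinitely often. Let $a_j=\pm1$ change sign at every $j\ge1$, except when $j/m_k-1\in[4^{-\nu(k)},2^{-\nu(k)}]$ for some $k$. The limit functions are the identity and the functions $n_\nu$ with slope $0$ on $[4^{-\nu},2^{-\nu}]$ and slope $1$ elsewhere.

Each of them equals $r$ near $0$, so for these $m_k$ and $\beta_k$ condition (2) fails for every $\Delta$. But for $\Delta=0$ the function $n_\nu$ has $\nu$ disjoint sparse intervals of the form $(q/2,q)$ in $(0,2^{-\nu}]$, of total weight $\nu/4$. Theorem 2 therefore shows that $z=1$ is singular.

## References

1. N. Arakelian, W. Luh and J. Müller, *On the localization of singularities of lacunar power series*, Complex Var. Elliptic Equ. 52 (2007).
2. N. U. Arakelyan and V. A. Martirosyan, *The location of singularities of power series on the boundary of the disk of convergence* (Russian), Izv. Akad. Nauk Armyan. SSR Ser. Mat. 22 (1987), no. 1, 3–21.
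3. K. Beauduin, *When can a power series be analytically continued?*, arXiv:2609.16676.
4. A. Beurling and P. Malliavin, *On the closure of characters and the zeros of entire functions*, Acta Math. 118 (1967), 79–93.
5. L. Bieberbach, *Analytische Fortsetzung*, Springer, Berlin, 1955.
6. L. Buhovsky, *On Fabry's quotient theorem*, arXiv:2003.07661.
7. A. Eremenko, *Densities in Fabry's theorem*, Illinois J. Math. 52 (2008), 1277–1290; arXiv:0709.2360.
8. E. Fabry, *Sur les séries de Taylor qui ont une infinité de points singuliers*, Acta Math. 22 (1898), 65–87.
9. J.-P. Kahane, *Travaux de Beurling et Malliavin*, Séminaire Bourbaki, exposé 225 (1961/62).
10. J.-C. Schlage-Puchta, *On Fabry's gap theorem*, arXiv:1105.1624.
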